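\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\CL}{CL}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathsf G}

\title[Conjugator length in a single quasi-isometry class]{Conjugator length in a single quasi-isometry class of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a 2-step nilpotent Lie group whose lattices have infinitely many pairwise inequivalent conjugator length functions, answering a question of Der\'e and Vandermeersch. The growth types include infinitely many powers $n^\alpha$, together with the densely ordered family $n^d\exp(cr\sqrt{\log n})$, where $r\in\Q\cap[0,1)$. More generally, for every Diophantine equation with a parameter, there is a nilpotent Lie group with a family of lattices whose conjugator length exponents record the size of the least solution. It follows that the growth type of conjugator length is undecidable, even among the lattices of one fixed 2-step nilpotent Lie group.
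\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a finitely generated group $\Gamma$ and a word norm on it. Its \emph{conjugator length function} $\CL_\Gamma(n)$ is the least integer $L$ such that any two conjugate elements of length at most $n$ are conjugate by an element of length at most $L$. The survey \cite{BRS26} describes what is known about this invariant.

For nilpotent groups, $\CL$ is polynomially bounded \cite{JOR10,MMNV22}. Bridson--Riley showed that every integer exponent $\geq2$ occurs in class $2$ \cite{BR26}, and Der\'e--Vandermeersch obtained every rational exponent $\geq 2$ \cite{DV26}. The latter authors also proved that commensurable nilpotent groups have equivalent conjugator length functions, so the growth type is an invariant of the rational Mal'cev Lie algebra. It is not an invariant of the real one: the lattices in the $m$-th power of the real Heisenberg group exhibit exactly $m$ growth types. In these examples $\CL$ records only the degree of a number field, which is bounded by the dimension. They left the following problem open.

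\begin{question}[{\cite[\S1]{DV26}}]\label{Q:main}
Is there a real nilpotent Lie algebra with infinitely many rational forms, no two of which have equivalent conjugator length functions?
\end{question}

\noindent Our first theorem gives a positive answer, already in class $2$.

\begin{letterthm}\label{thm:A}
There are a simply connected 2-step nilpotent Lie group $\G$, positive integers $d,\nu$ and a real number $c>0$ such that each of the following functions is equivalent to the conjugator length function of a cocompact lattice in $\G$:
\begin{enumerate}
\item $n^{d+1/(\nu D^2)}$, for every odd squarefree $D\geq1$;
\item $n^d\exp\big(cr\sqrt{\log n}\big)$, for every $r\in\Q\cap[0,1)$.
\end{enumerate}
\end{letterthm}

All these lattices are quasi-isometric, so they share their volume growth, Dehn function and asymptotic cones. The functions in (2) are densely ordered by $\prec$, and for $r>0$ they are not equivalent to any power of $n$. The existence of a nilpotent group with the latter property was asked in \cite[Question~1.3]{DV26}, where it is deduced from Khinchin's conjecture on partial quotients.

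\medskip

It is shown in \cite[Theorem~D]{DV26} that determining $\CL$ in class $2$ is at least as hard as an open problem on continued fractions. We prove that no algorithm can do it, even if the quasi-isometry class is fixed in advance. By contrast, the isomorphism problem for nilpotent groups is decidable \cite{GS80}.

\begin{letterthm}\label{thm:B}
There are a simply connected 2-step nilpotent Lie group $\G$, an integer $d$ and a computable sequence of finite presentations of cocompact lattices in $\G$ with the following properties. The $i$-th lattice has $\CL(n)\simeq n^{\alpha_i}$ for a rational number $\alpha_i\geq d$, and the set $\{i\mid \alpha_i=d\}$ is not recursive.

In particular, it is undecidable whether two given lattices in $\G$ have equivalent conjugator length functions.
\end{letterthm}

Both theorems come from a general transfer principle. For $F\in\Z[a_1,\ldots,a_s]$ with $s\geq2$ and a squarefree integer $D\geq1$, put
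\[
W_D:=\{a\in\N^s\mid F(a)=0\text{ and }a_1=D\omega^2\text{ for some }\omega\in\Z\}.
\]
Writing $|a|=\max_j a_j$, define
\[
b_D:=\min_{a\in W_D}|a|,\qquad \rho_D:=\sup_{a\in W_D}\frac{a_2}{|a|}.
\]
If $W_D$ is empty, we set $b_D=\infty$, $1/b_D^2=0$ and $\rho_D=0$.

\begin{letterthm}\label{thm:C}
For every such $F$ there are $\nu\in\N$ and $c>0$ with the following property. For every sufficiently large $d\in\N$ there are simply connected 2-step nilpotent Lie groups $\G$ and $\G'$, and cocompact lattices $\Gamma_D<\G$ and $\Gamma'_D<\G'$ indexed by the squarefree integers $D\geq1$, such that
\begin{enumerate}
\item $\CL_{\Gamma_D}(n)\simeq n^{d+1/(\nu b_D^2)}$ for every $D$;
\item $\CL_{\Gamma'_D}(n)\simeq n^d\exp\big(c\rho_D\sqrt{\log n}\big)$ whenever $W_D$ is empty or the supremum $\rho_D$ is attained.
\end{enumerate}
Finite presentations of $\Gamma_D$ and $\Gamma'_D$ can be computed from $D$.
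\end{letterthm}

The proof has three steps. In \S\ref{sec:forms} we attach a 2-step nilpotent group to a system of forms of degree $d$, and bound its conjugator length in terms of the smallest values of these forms on integer vectors. Systems that are equivalent over $\R$ give lattices in the same Lie group. This step builds on the reduction of conjugacy to linear equations in \cite{BR26}, and on the small-divisor estimate for cubic irrationals in \cite[\S5]{DV26}.

In \S\ref{sec:systems} we encode an arbitrary Diophantine system by forms. The parameter $D$ enters only through a term $D\omega^2$, which is invisible over $\R$. Two difficulties arise. First, conjugacy equations are homogeneous, so they see all \emph{rational} solutions of the system, and a denominator $q$ costs only a fixed power of $q$. Second, $D$ is a constant, and constants do not affect growth types.

In \S\ref{sec:integers} we overcome both with an elliptic curve of rank one. We give a certificate that a rational number $a$ is an integer, which remains valid in the presence of denominators. The certificate involves a pair of points $kP$ and $akP$. The height of the second is about the $a^2$-th power of the height of the first, and this turns the constant $a$ into an exponent.

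The ingredients of the certificate come from work on Hilbert's tenth problem. Recovering a multiplier on an elliptic curve from a local congruence goes back to Denef \cite{Den78}, and its combination with divisibility of denominators appears in \cite{Poo02,CPZ05}. Using comparisons of canonical heights to compute with multipliers is an idea of Garcia-Fritz--Pasten--Vidaux \cite{GPV23}. We do not use the recent proofs that Hilbert's tenth problem over $\Q$ is undecidable \cite{OAI26} and that $\Z$ is Diophantine in $\Q$ \cite{BB26}. To compute exponents we need certificates of polynomial height, and we construct these directly.

\subsection{Question}
The exponents in Theorem~\ref{thm:A} accumulate only at $d$, and we do not determine the growth types of all the lattices in $\G$.

\begin{question}
Can the conjugator length exponents of the lattices in one nilpotent Lie group be dense in an interval?
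\end{question}

\subsection{Notation}
We put $\N=\{1,2,\ldots\}$. The relation $f\preceq g$ means that $f(n)\leq Cg(Cn+C)+C$ for some $C$ and all $n$. We write $f\simeq g$ if $f\preceq g\preceq f$, and $f\prec g$ if $f\preceq g$ and $f\not\simeq g$.

We write $X\ll Y$ for $X\leq CY$, and $X\asymp Y$ for $X\ll Y\ll X$. The constant $C$ may depend on the group or system under discussion, including the parameter $D$, but never on the element or solution being estimated. The symbol $|\cdot|$ denotes the supremum norm of a vector, or of the coefficients of a polynomial.

\section{Preliminary tools: conjugacy equations and an elliptic curve}

\subsection{The conjugacy equation in class 2}\label{subsec:conj}
Let $U,X,Z$ be free abelian groups of finite rank, and let $\langle\cdot,\cdot\rangle\colon U\times X\to Z$ be a bilinear map whose image generates $Z$. The set $\Gamma=U\times X\times Z$ is a 2-step nilpotent group under
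\[
(u,\varphi,z)(u',\varphi',z')=\big(u+u',\ \varphi+\varphi',\ z+z'+\langle u,\varphi'\rangle\big).
\]
The same formula over $\R$ defines a simply connected Lie group containing $\Gamma$ as a cocompact lattice.

Since $[\Gamma,\Gamma]=Z$, the word length of $(u,\varphi,z)$ is comparable to $\max\{|u|,|\varphi|,|z|^{1/2}\}$; see \cite{Gui73}. Conjugation by $(u',\varphi',z')$ fixes $u$ and $\varphi$, and changes $z$ by
\begin{equation}\label{eq:conj}
\langle u,\varphi'\rangle-\langle u',\varphi\rangle=\delta .
\end{equation}
Up to $\simeq$, therefore, $\CL_\Gamma(n)$ is the largest norm of a smallest integral solution $(u',\varphi')$, taken over all solvable equations \eqref{eq:conj} with $|u|,|\varphi|\leq n$ and $|\delta|\leq n^2$.

\begin{lemma}\label{lem:round}
Let $\mathcal A$ be an integer matrix with $k$ columns, and suppose that $\mathcal Ay=\delta$ has an integral solution. Suppose also that it has a real solution of norm $\leq L_1$, and that the real kernel of $\mathcal A$ is spanned by integer vectors of norm $\leq L_2$. Then it has an integral solution of norm $\leq L_1+kL_2$.
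\end{lemma}

\begin{proof}
Let $y_0$ and $y_1$ be the integral and the real solution. Write $y_0-y_1=\sum t_iw_i$, where the $w_i$ are at most $k$ of the spanning vectors. Then $y_0-\sum\lfloor t_i\rfloor w_i$ is the required solution.
\end{proof}

We also use that the conjugator length function of a direct product is equivalent to the maximum of those of the factors \cite[\S4.11]{BRS26}.

\subsection{Multiples of a point on an elliptic curve}\label{subsec:elliptic}
Let $E$ be the elliptic curve $y^2+y=x^3-x$. The group $E(\Q)$ is infinite cyclic, generated by $P=(0,0)$; this is curve 37A1 in \cite{Cre97}. For $k\in\Z\setminus\{0\}$ write
\[
kP=\Big(\frac{A_k}{B_k^2},\frac{C_k}{B_k^3}\Big),\qquad M_k:=A_k^2+B_k^4,
\]
where $B_k\geq1$ and the integers $A_k$ and $C_k$ are coprime to $B_k$.

\begin{lemma}\label{lem:elliptic}
There is a constant $h>0$ such that the following hold for all nonzero $k,l$.
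\begin{enumerate}
\item $M_k\asymp e^{hk^2}$. If $|A_k|\leq2B_k^2$, then $B_k^4\asymp e^{hk^2}$. This is the case for all odd $k$.
\item $\gcd(B_k,B_l)=B_{\gcd(k,l)}$.
\item If $l=\theta k$ with $\theta\in\Z$, then $A_l\,(B_l/B_k)\,C_k\equiv\theta A_kC_l\pmod{B_k}$.
\item If $Q=(x,y)\in E(\Q)$ and $x\neq0$, then
\[
x^2\cdot x(Q+P)=-x-y,\qquad x^2\cdot x(Q-P)=1-x+y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The canonical height is a positive definite quadratic form on $E(\Q)$, and it differs from a fixed multiple of $\log M_k$ by a bounded amount \cite[Thm.~VIII.9.3]{Sil09}. The group $E(\R)$ has two components. The point $P$ lies on the bounded one, on which $|x|<2$, and hence so do its odd multiples.

(2) For every prime power $p^i$, the points $kP$ with $p^i\mid B_k$ form a subgroup together with the origin. Indeed, $t=-x/y$ identifies the kernel of reduction modulo $p$ with the formal group of $E$ over $p\Z_p$ \cite[Prop.~VII.2.2]{Sil09}, and $v_p(t(kP))=v_p(B_k)$ when $p\mid B_k$.

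(3) Let $p\mid B_k$. In the formal group, $[\theta](t)\in\theta t+t^2\Z[[t]]$. Hence $t(lP)/t(kP)\equiv\theta$ modulo $p^{v_p(B_k)}$. This quotient equals $A_l(B_l/B_k)C_k/(A_kC_l)$, and $A_kC_l$ is a $p$-adic unit.

(4) This is the chord formula, with $-P=(0,-1)$.
\end{proof}

\section{Nilpotent groups from systems of forms}\label{sec:forms}

\subsection{Construction}
Let $m\geq2$ and $d\geq m+1$. Take two $m$-tuples of variables $T,T'$, and let $S_j$ be the group of integral forms of degree $j$ in $T$. Let $I\subset S_d$ be a subgroup with a fixed finite generating set $\mathcal F$, and put
\[
N(u):=\max_{f\in\mathcal F}|f(u)|,\qquad u\in\Z^m.
\]
We call $I$ \emph{anisotropic} if $N(u)\neq0$ for all $u\neq0$.

Let $U=\Z^m$ and $Z=S_{d-1}$. Let $X$ be the group of integral polynomials $\varphi(T,T')$ of bidegree $(d-1,1)$ such that $\varphi(T,T)\in I$. Define
\[
\langle u,\varphi\rangle:=\varphi(T,u)\in Z.
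\]
Every $f\in I$ equals $\varphi_f(T,T)$ for some $\varphi_f\in X$. The subgroup $X_0\subset X$ defined by $\varphi(T,T)=0$ contains the \emph{Koszul elements}
\[
\mu(T)\,(T_jT'_i-T_iT'_j),\qquad \mu\in S_{d-2}.
\]
For $i\neq j$, pairing such an element with the basis vector $e_i$ gives $\mu T_j$, so the image of the pairing generates $Z$. Let $\Gamma(I)$ be the group of \S\ref{subsec:conj} built from these data.

\begin{lemma}\label{lem:real}
Suppose that a substitution $\tau\in\operatorname{GL}_m(\R)$ carries the real span of $I$ onto the real span of $I'$. Then $\Gamma(I)$ and $\Gamma(I')$ are cocompact lattices in isomorphic Lie groups.
\end{lemma}

\begin{proof}
The space $X\otimes\R$ consists of the real polynomials $\varphi$ of bidegree $(d-1,1)$ with $\varphi(T,T)$ in the real span of $I$. So $(u,\varphi,z)\mapsto\big(\tau^{-1}u,\ \varphi(\tau T,\tau T'),\ z(\tau T)\big)$ is an isomorphism.
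\end{proof}

\begin{theorem}\label{thm:forms}
Let $I$ be anisotropic, and let $\Gamma=\Gamma(I)$.
\begin{enumerate}
\item We have $\displaystyle\CL_\Gamma(n)\preceq n^d\Big(1+\max_{0<|u|\leq n}\frac{|u|}{N(u)}\Big)$.
\item There is a constant $C$ such that $\CL_\Gamma(C|u|)\gg|u|^{d+1}/N(u)$ for all $u\in\Z^m$ with $|u|\geq C$.
\end{enumerate}
\end{theorem}

The reason is that the Koszul elements produce every form in $Z$ that vanishes at $u$. What remains of \eqref{eq:conj} is a single scalar equation, obtained by evaluating at $T=u$.

\subsection{Upper bound}
For $u\neq0$, let $K_u\subset Z\otimes\R$ be the hyperplane of forms vanishing at $u$.

\begin{lemma}\label{lem:koszul}
Let $u\in\Z^m\setminus\{0\}$, and consider the map $\langle u,\cdot\rangle$ on $X_0\otimes\R$.
\begin{enumerate}
\item Its image is $K_u$, and every $z\in K_u$ has a preimage of norm $\ll|z|/|u|$.
\item Its kernel is spanned by elements of $X_0$ of norm $\ll|u|$.
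\item If $u$ is primitive, every $z\in K_u\cap Z$ has a preimage in $X_0$ of norm $\ll|z|/|u|+|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $u=e_1$, and write $\varphi=\sum_i\varphi_i(T)T'_i$. The image is contained in $K_u$, and the Koszul elements give all $\mu T_j$ with $j\geq2$. Hence $X_0$ maps onto $K_u\cap Z$.

An element of the kernel satisfies $\varphi_1=0$ and $\sum_{i\geq2}T_i\varphi_i=0$. By exactness of the Koszul complex of $T_2,\ldots,T_m$, it is a combination of Koszul elements with $i,j\geq2$. Thus the kernel is spanned by the products $\mu(T)\Delta$, where $\mu$ is a monomial of degree $d-2$ and $\Delta$ is a $3\times3$ minor of the matrix with rows $u,T,T'$.

These descriptions are compatible with linear changes of coordinates. So for every real $u\neq0$ the image is $K_u$ and the kernel is spanned by the $\mu\Delta$, which proves (2). For primitive $u$ we may change coordinates by $\operatorname{GL}_m(\Z)$, so $X_0$ maps onto $K_u\cap Z$.

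The rank of the map is constant on the unit sphere of $\R^m$. Its smallest nonzero singular value is therefore bounded below there, and (1) follows by homogeneity. Finally, (3) follows from (1), (2) and Lemma~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}(1)]
Consider a solvable equation \eqref{eq:conj} with $|u|,|\varphi|\leq n$ and $|\delta|\leq n^2$. Let $\mathcal A\colon U\oplus X\to Z$ be the linear map on its left-hand side. We apply Lemma~\ref{lem:round}.

\medskip\noindent\textit{Case 1: $u=0$.} The equation involves only the $m$ coordinates of $u'$, with coefficients $\ll n$. Apply Cramer's rule to a nonzero minor of maximal size. This gives a real solution of norm $\ll n^{m+1}$, and integer vectors of norm $\ll n^m$ spanning the kernel. Hence there is an integral solution of norm $\ll n^{m+1}\leq n^d$.

\medskip\noindent\textit{Case 2: $u\neq0$.} Choose $f\in\mathcal F$ with $|f(u)|=N(u)\neq 0$.

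We first find a short real solution. Put $\lambda=\delta(u)/f(u)$, so that $|\lambda|\ll n^2|u|^{d-1}/N(u)$. The form $\delta-\lambda\langle u,\varphi_f\rangle$ lies in $K_u$ and has norm $\ll n^2+|\lambda||u|$. By Lemma~\ref{lem:koszul}(1), equation \eqref{eq:conj} has a real solution with $u'=0$ and
\[
|\varphi'|\ll|\lambda|+\frac{n^2}{|u|}\ll\frac{n^2|u|^{d-1}}{N(u)}\leq n^d\,\frac{|u|}{N(u)}.
\]
Here we used $N(u)\ll|u|^d$.

Next we span the kernel of $\mathcal A$. Write $u=gp$, with $g\in\N$ and $p$ primitive. Let $v$ belong to a fixed basis of $U\oplus X$, and put $\delta_v=\mathcal Av$, so that $|\delta_v|\ll n$. The integral form
\[
z_v:=f(p)\,\delta_v-\delta_v(p)\,\langle p,\varphi_f\rangle
\]
vanishes at $p$ and has norm $\ll n|p|^d$. By Lemma~\ref{lem:koszul}(3), we have $z_v=\langle p,\varphi_v\rangle$ for some $\varphi_v\in X_0$ with $|\varphi_v|\ll n|p|^{d-1}\leq n^d$. The integer vector
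\[
w_v:=g\,f(p)\,v-\delta_v(p)\,\varphi_f-\varphi_v
\]
then satisfies $\mathcal Aw_v=gz_v-gz_v=0$ and $|w_v|\ll g|p|^d+n|p|^{d-1}\ll n^d$.

Since $f(p)\neq0$, every element of the real kernel of $\mathcal A$ is, modulo the $w_v$, of the form $t\varphi_f+\varphi_0$ with $t\in\R$ and $\varphi_0\in X_0\otimes\R$. Evaluating its image at $T=u$ gives $tf(u)=0$, so $t=0$. By Lemma~\ref{lem:koszul}(2), the kernel of $\mathcal A$ is therefore spanned by integer vectors of norm $\ll n^d$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:forms}(2)]
Put $n=|u|$, and choose $i$ with $|u_i|=n$. By Lemma~\ref{lem:koszul}(1) and anisotropy, $\langle u,\cdot\rangle$ maps $X\otimes\R$ onto $Z\otimes\R$. Take a real preimage of $n^2T_i^{d-1}$ and round it to an element of $X$. This gives $\delta\in\langle u,X\rangle$ with $|\delta-n^2T_i^{d-1}|\ll n$. For large $n$ we have $|\delta|\ll n^2$ and $|\delta(u)|\gg n^{d+1}$.

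The elements $(u,0,0)$ and $(u,0,\delta)$ are conjugate and have length $\ll n$. Any conjugator $(u',\varphi',z')$ satisfies $\varphi'(T,u)=\delta$. Since $\varphi'(T,T)\in I$, we obtain
\[
n^{d+1}\ll|\delta(u)|=|\varphi'(u,u)|\ll|\varphi'|\,N(u).\qedhere
\]
\end{proof}

\section{Lattices from twisted Diophantine systems}\label{sec:systems}

\noindent By a \emph{system} $\Sigma$ we mean a finite list of conditions $\Phi=0$ or $\Phi\geq0$, where each $\Phi$ is a polynomial with integer coefficients. We require that the variables include three distinguished ones $a_1,H,R$, and that the list includes $H\geq1$ and $R\geq1$. One should think of $H$ as the cost of a solution and of $R$ as its reward.

For squarefree $D$, the \emph{twisted system} $\Sigma_D$ is obtained by adding a new variable $\omega$ and the equation $a_1=D\omega^2$. The \emph{denominator} of a rational solution is the least common denominator of its coordinates.

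\begin{proposition}\label{prop:transfer}
Let $\Sigma$ be a system and let $\kappa\in\N$. There is $\nu\in\N$ such that, for every sufficiently large $d$, there are a simply connected 2-step nilpotent Lie group $\G$ and cocompact lattices $\Gamma_D<\G$ with the following properties. A finite presentation of $\Gamma_D$ can be computed from $D$, and $n^d\preceq\CL_{\Gamma_D}(n)$. Moreover, for every $D$ and every non-decreasing $g\colon[1,\infty)\to[1,\infty)$:
\begin{enumerate}
\item If every rational solution of $\Sigma_D$ satisfies $R\ll q^\kappa g(H)$, where $q$ is its denominator, then $\CL_{\Gamma_D}(n)\preceq n^dg(n^{1/\nu})$.
\item Suppose that for every sufficiently large $t$, the system $\Sigma_D$ has an integral solution with $H\leq t$, with $R\gg g(t)$, and with all coordinates of absolute value $\ll t^\kappa$. Then $n^dg(n^{1/\nu})\preceq\CL_{\Gamma_D}(n)$.
\end{enumerate}
\end{proposition}

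\begin{proof}
Let $\Delta\geq2$ bound the degrees of the polynomials in $\Sigma$, and put $\nu=\kappa\Delta$.

\medskip\noindent\textit{The forms.} Add to $\Sigma_D$ three variables $\xi,\eta,\sigma$ and the conditions
\begin{equation}\label{eq:pell}
\xi^2-2\eta^2=1,\qquad\xi\geq H^\nu,\qquad\sigma R\geq\xi.
\end{equation}
Replace each inequality $\Phi\geq0$ by an equation expressing $\Phi$ as the sum of the squares of four new variables. Finally, introduce four more variables and the equation
\begin{equation}\label{eq:dominate}
4\xi^2=D\omega^2+\sum v^2,
\end{equation}
where $v$ runs over all variables other than $\xi,\eta,\omega$. Call the resulting system of equations $\widehat\Sigma_D$. Each of its rational solutions restricts to a solution of $\Sigma_D$ and satisfies \eqref{eq:pell}. By \eqref{eq:pell} and \eqref{eq:dominate}, all its coordinates are bounded by $2\xi$ in absolute value.

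Homogenize the equations of $\widehat\Sigma_D$ with an extra variable $T_0$, obtaining forms $\Phi_i$ in $m$ variables. Let $d$ be any integer larger than $m$, than $\kappa$, and than all the degrees $\deg\Phi_i$. Let $I_D\subset S_d$ be generated by
\[
T_0^d,\qquad T_0^{d-1}T_\sigma,\qquad \mu\,\Phi_i\quad(\mu\text{ a monomial of degree }d-\deg\Phi_i),
\]
where $T_\sigma$ is the variable corresponding to $\sigma$.

Suppose that all the $\Phi_i$ vanish at an integer vector $u$ with $u_0=0$. The Pell equation gives $u_\xi^2=2u_\eta^2$, so $u_\xi=u_\eta=0$. Then \eqref{eq:dominate} gives $u=0$. It follows that $I_D$ is anisotropic.

In the forms $\Phi_i$, both $D$ and $\omega$ occur only through the term $D\omega^2$. So the substitution $\omega\mapsto\sqrt D\,\omega$ carries the real span of $I_1$ onto that of $I_D$. By Lemma~\ref{lem:real}, all the groups $\Gamma(I_D)$ are lattices in the same Lie group.

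By \cite[Theorem~C]{DV26}, the $(d-1)$-th power of the real Heisenberg group contains a cocompact lattice $\Lambda$ with $\CL_\Lambda(n)\simeq n^d$. We put
\[
\Gamma_D:=\Gamma(I_D)\times\Lambda .
\]
Then $n^d\preceq\CL_{\Gamma_D}(n)$. A presentation of $\Gamma_D$ is computed from $D$ by integral linear algebra.

\medskip\noindent\textit{Upper bound.} Let $0<|u|\leq n$. By Theorem~\ref{thm:forms}(1), it suffices to show that $|u|/N(u)\ll g(n^{1/\nu})$. If $\Phi_i(u)\neq0$ for some $i$, then $N(u)\geq|u|^{d-\deg\Phi_i}\geq|u|$, and we are done.

Otherwise $u_0\neq0$, and $u/u_0$ gives a rational solution of $\widehat\Sigma_D$ whose denominator divides $u_0$. For this solution,
\[
|u|\leq2|u_0|\,\xi,\qquad N(u)\geq|u_0|^d\sigma\geq|u_0|^d\,\xi/R,\qquad H^\nu\leq\xi\leq n.
\]
Since $d-1\geq\kappa$, the hypothesis of (1) gives
\[
\frac{|u|}{N(u)}\leq\frac{2R}{|u_0|^{d-1}}\ll g(H)\leq g(n^{1/\nu}).
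\]

\medskip\noindent\textit{Lower bound.} Let $n$ be large, put $t=n^{1/\nu}$, and take an integral solution of $\Sigma_D$ as in (2). The positive solutions of the Pell equation grow geometrically, so there is one with $n\leq\xi\ll n$. Put $\sigma=\lceil\xi/R\rceil$. Then \eqref{eq:pell} holds and $\sigma\leq\xi$. Since $R\ll t^\kappa\leq n$, we also have $\sigma\ll n/R$.

By Lagrange's four-square theorem, the variables introduced for the inequalities can be given integer values. These values and the coordinates of the original solution are all $\ll t^{\kappa\Delta/2}+\xi^{1/2}\ll n^{1/2}$. So for large $n$ we can also satisfy \eqref{eq:dominate} in integers, again by Lagrange's theorem.

Let $u$ be the resulting vector, with $u_0=1$. Then $|u|\asymp n$ and $N(u)=\sigma\ll n/R$. Theorem~\ref{thm:forms}(2) gives $\CL_{\Gamma(I_D)}(Cn)\gg n^dR\gg n^dg(n^{1/\nu})$ for some constant $C$.
\end{proof}

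\section{Recognizing integers in the presence of denominators}\label{sec:integers}

\noindent Proposition~\ref{prop:transfer} asks for a bound on all rational solutions, but tolerates the loss of a fixed power of the denominator $q$. In this section we certify integrality within that tolerance. We use the notation of \S\ref{subsec:elliptic}.

\subsection{Blocks}
A \emph{block} is a set of six variables $A,B,C,\alpha,\beta,M$ subject to
\[
B\geq1,\qquad C^2+CB^3=A^3-AB^4,\qquad\alpha A+\beta B=1,\qquad M=A^2+B^4.
\]
In a rational solution, the point $(x,y)=(A/B^2,C/B^3)$ equals $kP$ for a unique $k\neq0$. We call $k$ the \emph{index} of the block, and $M\geq1$ its \emph{weight}. Every $k\neq0$ is the index of a \emph{standard block}: an integral solution with $(A,B,C)=(A_k,B_k,C_k)$ and all coordinates $\ll M_k$.

\begin{lemma}\label{lem:block}
Consider a block of index $k$ with coordinates in $q^{-1}\Z$. Then
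\[
(A,B,C)=(\lambda^2A_k,\lambda B_k,\lambda^3C_k),\qquad\text{where }\lambda>0,\quad\lambda\in q^{-1}\Z,\quad\lambda^{-1}\in q^{-2}\Z.
\]
In particular $q^{-1}\leq\lambda\leq q^2$, and
\begin{equation}\label{eq:weight}
q^{-4}e^{hk^2}\ll M\ll q^8e^{hk^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=B/B_k$. Both $(q\lambda)^2A_k=q^2A$ and $(q\lambda)^2B_k^2=(qB)^2$ are integers. Since $A_k$ and $B_k$ are coprime, $(q\lambda)^2$ is an integer, and hence so is $q\lambda$. The equation $\alpha A+\beta B=1$ gives $\lambda^{-1}=\alpha\lambda A_k+\beta B_k\in q^{-2}\Z$. Finally, $M=\lambda^4M_k$.
\end{proof}

\subsection{The certificate}
The \emph{certificate} $\mathcal C$ is a list of conditions on the variables $a_1,\ldots,a_s$ and some auxiliary variables. It has a \emph{base block}, with coordinates $A,B,C,M,\ldots$. For each $j\leq s$ it has two further variables $w_j,z_j$ and three further blocks:
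\begin{itemize}
\item a block $\Pi_j$, with coordinates $A^{(j)},B^{(j)},C^{(j)},M^{(j)},\ldots$ and point $(x_j,y_j)$;
\item two blocks $\Pi_j^\pm$, with weights $M^{(j)}_\pm$, whose points have first coordinates $x_j^\pm$.
\end{itemize}
We impose the following conditions for every $j$, with denominators cleared in (C3).
\begin{align}
&-2B^2\leq A\leq2B^2,\qquad a_j\geq1,\qquad a_j^2\leq B;\tag{C1}\\
&B^{(j)}=w_jB,\qquad A^{(j)}w_jC-a_jAC^{(j)}=z_jB;\tag{C2}\\
&x_j^2\,x_j^+=-x_j-y_j,\qquad x_j^2\,x_j^-=1-x_j+y_j;\tag{C3}\\
&M^{(j)}_+\leq M^{(j)}M,\qquad M^{(j)}_-\leq M^{(j)}M.\tag{C4}
\end{align}
Informally, (C2) says that the index of $\Pi_j$ is a multiple of the base index, and that the multiplier is congruent to $a_j$ modulo $B$. Conditions (C1), (C3) and (C4) make both numbers small compared with $B$, so that they must be equal.

The two equations in (C3) are incompatible when $x_j=0$. So if $\Pi_j$ has index $l$, then Lemma~\ref{lem:elliptic}(4) shows that the index of $\Pi_j^\pm$ is $l\pm1$ up to sign.

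\begin{proposition}[Soundness]\label{prop:sound}
There is a constant $K$ with the following property. Consider a solution of $\mathcal C$ with coordinates in $q^{-1}\Z$, with base index $k$ and base weight $M>Kq^{88}$. Then every $a_j$ is a positive integer, and $\Pi_j$ has index $a_jk$.
\end{proposition}

\begin{proof}
Fix $j$ and let $l$ be the index of $\Pi_j$. Let $\lambda$ and $\mu$ be the scaling factors of the base block and of $\Pi_j$, as in Lemma~\ref{lem:block}. By (C1) and Lemma~\ref{lem:elliptic}(1), we have $B_k^4\asymp e^{hk^2}$, and hence $M\ll q^8B_k^4$. It therefore suffices to show that $B_k\ll q^{20}$ unless $l/k$ is an integer equal to $a_j$.

\medskip\noindent\textit{Case 1: $k$ does not divide $l$.} Put $k'=\gcd(k,l)\leq|k|/2$. Then $B_{k'}^4\ll e^{hk^2/4}$, so $B_{k'}\ll B_k^{1/4}$. The first equation in (C2) gives
\[
B_l/B_k=w_j\lambda\mu^{-1}\in q^{-4}\Z.
\]
By Lemma~\ref{lem:elliptic}(2), this fraction has reduced denominator $B_k/B_{k'}$. Hence $B_k^{3/4}\ll q^4$, which is more than we need.

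\medskip\noindent\textit{Case 2: $l=\theta k$ with $\theta\in\Z$ and $\theta\neq a_j$.} Substituting $w_j=\mu B_l/(\lambda B_k)$ into the second equation in (C2) gives
\[
A_l\,(B_l/B_k)\,C_k-a_jA_kC_l=\frac{z_jB_k}{\lambda\mu^3}\in q^{-9}B_k\Z.
\]
Together with Lemma~\ref{lem:elliptic}(3), this shows that $B_k$ divides $q^9(\theta-a_j)A_kC_l$. Now $q^9(\theta-a_j)$ is a nonzero integer, and $A_kC_l$ is coprime to $B_k$ because $B_k\mid B_l$. Therefore
\begin{equation}\label{eq:gap}
B_k\leq q^9(|\theta|+a_j).
\end{equation}

We bound the right-hand side. By (C1), $a_j\leq(\lambda B_k)^{1/2}\leq qB_k^{1/2}$. One of the blocks $\Pi_j^\pm$ has index of absolute value $|l|+1$, so (C4) and \eqref{eq:weight} give
\[
q^{-4}e^{h(|l|+1)^2}\ll q^{16}e^{hl^2+hk^2}.
\]
Thus $e^{2h|l|}\ll q^{20}B_k^4$, and so $|\theta|\leq|l|\ll\log(2qB_k)\ll qB_k^{1/2}$. Inserting both bounds in \eqref{eq:gap} yields $B_k\ll q^{10}B_k^{1/2}$, that is, $B_k\ll q^{20}$.
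\end{proof}

\begin{proposition}[Completeness]\label{prop:complete}
Let $a\in\N^s$. For every sufficiently large odd $k$, the certificate $\mathcal C$ has an integral solution extending $a$, in which the base block, $\Pi_j$ and $\Pi_j^\pm$ are standard of indices $k$, $a_jk$ and $a_jk\pm1$. In this solution
\[
M_*:=\max_jM^{(j)}\asymp e^{h|a|^2k^2},
\]
and all coordinates have absolute value $\ll M_*^2$.
\end{proposition}

\begin{proof}
We check the conditions using Lemma~\ref{lem:elliptic}. Condition (C1) holds for large odd $k$ by part (1). Parts (2) and (3) provide integers $w_j,z_j$ satisfying (C2), and part (4) gives (C3). Finally,
\[
M^{(j)}_\pm/M^{(j)}\ll e^{2ha_jk}\qquad\text{and}\qquad M\asymp e^{hk^2},
\]
so (C4) holds for large $k$.

In a standard block of index $l$ we have $|A_l|\ll M_l^{1/2}$, $B_l\ll M_l^{1/4}$ and $|C_l|\ll M_l^{3/4}$. Since $M\ll M_*$, it follows that $w_j\ll M_*^{1/4}$ and $|z_j|\ll M_*^{3/2}$. By (C4), all the weights are $\ll M_*^2$, and hence so are all the coordinates of the blocks.
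\end{proof}

\section{Least solutions and conjugator length (Theorem~\ref{thm:C})}

\noindent Fix $F\in\Z[a_1,\ldots,a_s]$. We apply Proposition~\ref{prop:transfer} with $\kappa=264$ to two systems, and take $d$ large enough for both. Call a copy of $\mathcal C$ in a rational solution \emph{degenerate} if its base weight is at most $Kq^{88}$, where $q$ is the denominator of the solution.

Both systems contain the equation $F(a)=0$. In a rational solution of the twisted system with a nondegenerate copy of $\mathcal C$, Proposition~\ref{prop:sound} gives $a\in\N^s$. Since $D$ is squarefree, $\omega$ is then an integer, so $a\in W_D$.

\subsection{Polynomial growth}
The first system $\Sigma$ consists of the equation $F(a)=0$ and three copies of $\mathcal C$, which share the variables $a_1,\ldots,a_s$ and no others. For $i=1,2,3$, let $R_i$ be the base weight of the $i$-th copy. Add a variable $H_i$, and require it to be at least each of the weights $M^{(j)}$ of that copy. Finally, impose
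\[
H=H_1H_2H_3\geq1,\qquad R=R_1R_2R_3\geq1.
\]
Three copies are used because the heights of the multiples of a single point are too sparse to give an exact power of $n$. Fix $D$, and put $g(t)=t^{1/b_D^2}$.

\begin{lemma}\label{lem:poly-upper}
Every rational solution of $\Sigma_D$ satisfies $R\ll q^{264}g(H)$.
\end{lemma}

\begin{proof}
Since $g$ is multiplicative, it suffices to prove $R_i\ll q^{88}g(H_i)$ for each $i$. This is clear if the $i$-th copy is degenerate. Otherwise $a\in W_D$, so $|a|\geq b_D$. If $k$ is the base index of this copy, then one of its blocks $\Pi_j$ has index $|a|k$. By \eqref{eq:weight},
\[
e^{hb_D^2k^2}\ll q^4H_i\qquad\text{and}\qquad R_i\ll q^8e^{hk^2}\ll q^{12}H_i^{1/b_D^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly-lower}
Suppose that $W_D\neq\varnothing$. For every sufficiently large $t$, the system $\Sigma_D$ has an integral solution with $H\leq t$, with $R\gg g(t)$, and with all coordinates $\ll t^2$.
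\end{lemma}

\begin{proof}
Fix $a\in W_D$ with $|a|=b_D$. Fix an odd $k_0$ such that Proposition~\ref{prop:complete} applies to all odd $k\geq k_0$. By Gauss's three-square theorem, every positive integer $L\equiv3\pmod8$ can be written as $k_1^2+k_2^2+k_3^2$ with $k_1,k_2,k_3$ positive and odd.

Solve the $i$-th copy of $\mathcal C$ with base index $k_0k_i$, and let $H_i$ be its value of $M_*$. Then
\[
H\asymp e^{hb_D^2k_0^2L},\qquad R\asymp e^{hk_0^2L}\asymp g(H),
\]
and all coordinates are $\ll H^2$. Consecutive admissible values of $L$ change $H$ by a bounded factor. So we can choose $L$ with $t\ll H\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $\nu$, $\G$ and $\Gamma_D$ be given by Proposition~\ref{prop:transfer}. Lemma~\ref{lem:poly-upper} gives
\[
\CL_{\Gamma_D}(n)\preceq n^dg(n^{1/\nu})=n^{d+1/(\nu b_D^2)}.
\]
If $W_D\neq\varnothing$, then Lemma~\ref{lem:poly-lower} gives the reverse inequality. If $W_D=\varnothing$, the reverse inequality is the general bound $n^d\preceq\CL_{\Gamma_D}(n)$.
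\end{proof}

\subsection{Subpolynomial corrections}
The second system $\Sigma'$ consists of the equation $F(a)=0$, one copy of $\mathcal C$, and the conditions
\[
H\geq1,\qquad H\geq M^{(j)}\ \ (1\leq j\leq s),\qquad R\geq1,\qquad RM^{(2)}\leq M^{(2)}_+.
\]
Fix $D$, and now put $g(t)=\exp\big(2\rho_D\sqrt{h\log t}\big)$.

\begin{lemma}\label{lem:sub-upper}
Every rational solution of $\Sigma'_D$ satisfies $R\ll q^{88}g(H)$.
\end{lemma}

\begin{proof}
By (C4), $R$ is at most the base weight. This settles the degenerate case. Otherwise $a\in W_D$, and $\Pi_j$ has index $a_jk$, where $k$ is the base index. By \eqref{eq:weight},
\[
R\leq M^{(2)}_+/M^{(2)}\ll q^{12}e^{2ha_2|k|}\qquad\text{and}\qquad h|a|^2k^2\leq\log H+O(\log2q).
\]
Since $a_2\leq\rho_D|a|$ and $\rho_D\leq1$, it follows that
\[
2ha_2|k|\leq2\rho_D\sqrt{h\log H}+O\big(\sqrt{\log2q}\big).
\]
Hence $R\ll q^{13}g(H)$.
\end{proof}

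\begin{lemma}\label{lem:sub-lower}
Suppose that $\rho_D=a_2/|a|$ for some $a\in W_D$. For every sufficiently large $t$, the system $\Sigma'_D$ has an integral solution with $H\leq t$, with $R\gg g(t)$, and with all coordinates $\ll t^2$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:complete} to this $a$, with the largest odd $k$ for which $M_*\leq t$. Then $k=|a|^{-1}\sqrt{(\log t)/h}+O(1)$. Put $H=M_*$ and $R=\lfloor M^{(2)}_+/M^{(2)}\rfloor$. For large $t$ we have $R\geq1$ and $R\asymp e^{2ha_2k}\asymp g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $\nu'$, $\G'$ and $\Gamma'_D$ be given by Proposition~\ref{prop:transfer} for $\Sigma'$, and put $c=2\sqrt{h/\nu'}$. Then $g(n^{1/\nu'})=\exp\big(c\rho_D\sqrt{\log n}\big)$. The upper bound follows from Lemma~\ref{lem:sub-upper}. The lower bound follows from Lemma~\ref{lem:sub-lower} if the supremum is attained, and from $n^d\preceq\CL_{\Gamma'_D}(n)$ if $W_D=\varnothing$.
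\end{proof}

\section{Infinitely many growth types and undecidability (Theorems~\ref{thm:A} and~\ref{thm:B})}

\noindent It remains to choose the polynomials. We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}: every recursively enumerable subset of $\N^k$ is a projection of the set of zeros, in positive integers, of a polynomial with integer coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
First take $F=a_1-2a_2+1$. If $D$ is odd and squarefree, then $(D,(D+1)/2)\in W_D$, and every $a\in W_D$ has $a_1\geq D$. Hence $b_D=D$. Moreover $W_2=\varnothing$. Theorem~\ref{thm:C}(1) gives lattices $\Gamma_D$ in a Lie group $\G_1$ with
\[
\CL_{\Gamma_D}(n)\simeq n^{d+1/(\nu D^2)}\quad(D\text{ odd}),\qquad\CL_{\Gamma_2}(n)\simeq n^d.
\]

Next, let $u_i/v_i$ be a computable enumeration of $\Q\cap(0,1)$, with $u_i,v_i\in\N$, and let $p_i$ be the $i$-th prime. Choose a polynomial $F_0$ whose zeros in positive integers project onto the set $\{(p_i,u_i,v_i)\mid i\in\N\}$ in the first three coordinates. Put
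\[
F':=F_0(a_1,a_4,a_5,\ldots,a_s)^2+(a_2a_5-a_3a_4)^2.
\]
For $F'$ and $D=p_i$, every $a\in W_D$ has $a_1=p_i$, because $a_1$ is prime. Hence
\[
a_2/|a|\leq a_2/a_3=u_i/v_i.
\]
Equality is attained by taking $a_3$ to be a sufficiently large multiple of $v_i$. Moreover $W_1=\varnothing$. Theorem~\ref{thm:C}(2) therefore gives a Lie group $\G_2$ which contains, for every $r\in\Q\cap[0,1)$, a cocompact lattice $\Lambda_r$ with $\CL_{\Lambda_r}(n)\simeq n^d\exp(cr\sqrt{\log n})$.

Choose the same $d$ in both constructions, and put $\G=\G_1\times\G_2$. The lattices $\Gamma_D\times\Lambda_0$ realize the functions in (1), and the lattices $\Gamma_2\times\Lambda_r$ realize those in (2).
\end{proof}

The rational Mal'cev Lie algebras of these lattices are rational forms of the Lie algebra of $\G$. This answers Question~\ref{Q:main}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $J\subset\N$ be recursively enumerable but not recursive. Choose a polynomial $F$ whose zeros in positive integers project onto $\{p_i\mid i\in J\}$ in the first coordinate. Then $W_{p_i}\neq\varnothing$ if and only if $i\in J$.

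The lattices $\Gamma_{p_i}$ of Theorem~\ref{thm:C}(1) lie in one Lie group and have computable presentations. They satisfy $\CL(n)\simeq n^{\alpha_i}$ with $\alpha_i=d+1/(\nu b_{p_i}^2)$. So $\alpha_i=d$ exactly when $i\notin J$.

Finally, $W_1=\varnothing$, so the lattice of Theorem~\ref{thm:C}(1) with $D=1$ has $\CL(n)\simeq n^d$. Its conjugator length function is equivalent to that of $\Gamma_{p_i}$ if and only if $i\notin J$.
\end{proof}

\end{document}
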